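\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\mathbf h}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
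\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Hn}[2]{\lVert #1\rVert_{H^{#2}}}
\newcommand{\Ln}[2]{\lVert #1\rVert_{L^{#2}}}

\begin{document}

\title[Milne cosmologies with massive, massless and charged matter]{Stability of the Milne model with massive, massless and charged collisionless matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove future nonlinear stability of the closed Milne models for the Einstein--Vlasov--Maxwell system with finitely many species of arbitrary masses $m\ge 0$ and arbitrary charges, the massless species being neutral. Compact momentum support is replaced by the weakest polynomial $L^2$-weight that makes the energy density finite. The rescaled matter fields may be large if the initial time is late. We obtain the sharp decay rate of the geometry, modified scattering for massive particles and isotropization for massless particles. Neither the condition on the weight nor the neutrality of the massless species can be dropped.
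\end{abstract}

\maketitle

\section{Introduction}

The Milne model is the basic example of a stable, spatially compact vacuum spacetime without cosmological constant \cite{AM04,AM11}. Its stability persists when Maxwell fields \cite{BFK} or Klein--Gordon fields \cite{Wa,FW} are added. Collisionless matter was treated by Andersson and Fajman \cite{AF}, and charged collisionless matter by Barzegar and Fajman \cite{BF}.

The last two results concern massive particles with compactly supported momenta. This excludes Maxwellian distributions, as well as radiation. The case of non-compact support is left open in \cite{AF}. Both restrictions remove the same difficulty: relativistic particles follow the geodesic flow of a closed hyperbolic manifold, along which derivatives of the distribution function grow exponentially. In this paper we show that neither restriction is needed.

\subsection{The Einstein--Vlasov--Maxwell system}
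Fix finitely many species, labelled by $a$, with masses $m_a\ge0$ and charges $q_a\in\mathbb R$. The unknowns are a Lorentzian metric $\hb$, a two-form $F$, and functions $f_a\ge0$ on the future mass shells $\{\hb(P,P)=-m_a^2\}$. The equations are
\begin{equation}\label{EVM}
\begin{gathered}
\Ric[\hb]_{\alpha\beta}-\tfrac12\mathrm R[\hb]\hb_{\alpha\beta}
=\sum_a\int f_aP_\alpha P_\beta\frac{d^3P}{P^0}+F_{\alpha\lambda}F_\beta{}^\lambda-\tfrac14\hb_{\alpha\beta}F_{\lambda\nu}F^{\lambda\nu},\\
dF=0,\qquad \nabla_\beta F^{\alpha\beta}=\sum_aq_a\int f_aP^\alpha\frac{d^3P}{P^0},
\end{gathered}
\end{equation}
together with the requirement that $f_a$ be constant along the solutions of $\dot x=P$, $\nabla_PP^\alpha=q_aF^\alpha{}_\beta P^\beta$. The measure $d^3P/P^0$ refers to an orthonormal frame. On a closed slice the Gauss law forces the total charge to vanish, so charged particles can be present only if there are at least two species. Our only assumption on the species is
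\begin{equation}\label{neutral}
q_a=0\quad\text{whenever}\quad m_a=0 .
\end{equation}

\subsection{Background spacetimes}
Let $(M,\gamma)$ be a closed, connected, oriented $3$-manifold with $\Ric[\gamma]=-2\gamma$. The Milne model is $\big((0,\infty)\times M,\,-dt^2+t^2\gamma\big)$. Following \cite{AM04}, we call $(M,\gamma)$ \emph{rigid} if it carries no nonzero trace-free Codazzi tensor. Both rigid and non-rigid manifolds exist \cite{Ka,La}.

\subsection{Main result}
We use a foliation of constant mean curvature (CMC) with zero shift,
\[
\hb=-N^2dt^2+t^2g,\qquad T:=\log t,
\]
in which the slices have shape operator $t^{-1}(\mathrm{Id}+\Sigma)$ with $\tr\Sigma=0$. In a $g$-orthonormal frame, $E$ and $B$ are $t^2$ times the physical electric and magnetic fields, and $p\in TM$ is $t$ times the physical momentum. Up to constant factors this is the scaling of \cite{BF}.

Let $\A$ and $\B$ be the horizontal and vertical derivatives on $TM$ defined by $g$. For a species of mass $m$ put
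\[
\|f\|_{s,\mu}:=\sum_{i+j\le s}\big\|\langle p\rangle^\mu(m^2+|p|^2)^{j/2}\A^i\B^jf\big\|_{L^2(TM)} .
\]
Data and solutions are called \emph{regular} if they are smooth (away from $p=0$ when $m=0$) and $\|f_a\|_{s,\mu}$ is finite for all $s$, locally uniformly in time. Initial data are always assumed to satisfy the constraints. The size of data at $t=t_0$ is
\[
\cD_s:=t_0\big(\Hn{g_0-\gamma}{s+1}+\Hn{\Sigma_0}{s}\big)+\Hn{(E_0,B_0)}{s}+\sum_a\|f_{a,0}\|_{s,\mu}.
\]
In this introduction Sobolev norms on $M$ are those of $\gamma$. Throughout, $L:=1+\log(t/t_0)$.

\begin{thm}\label{main}
Assume \eqref{neutral} and let $\mu>5/2$. There is an $\eps>0$ with the following property. Let $t_0\ge1$ and consider regular CMC data at $t=t_0$ with
\begin{equation}\label{small}
\cD_3\le\eps\,t_0^{1/17}.
\end{equation}
Then their maximal future development is $[t_0,\infty)\times M$ in the above gauge, and it is future causally geodesically complete. There is a metric $g_\infty$, isometric to $\gamma$, such that for all integers $s\ge3$ and all $t\ge t_0$
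\begin{align}
\Hn{g-g_\infty}{s}+\Hn{\Sigma}{s}+\Hn{\Ric[g]+2g}{s-1}&\le C_s\cD_s\,\frac Lt,\label{rate1}\\
t\Hn{N-1}{s+1}+\Hn{(E,B)}{s}+t^{-s-\mu}\sum_a\|f_a\|_{s,\mu}&\le C_s\cD_s.\label{rate2}
\end{align}
If $(M,\gamma)$ is rigid, \eqref{rate1} holds without the factor $L$. The constants $\eps$ and $C_3$ depend only on $(M,\gamma)$, $\mu$ and the species. For $s\ge4$, $C_s$ depends also on $s$ and on an upper bound for $\cD_s$.
\end{thm}

The next theorem describes the solution at late times. In it, differential operators refer to $g_\infty$, the number $\eta>0$ is arbitrary, and error terms on $M$ are measured in any $H^k$.

\begin{thm}\label{asymp}
The solutions of Theorem~\ref{main} have the following properties.
\begin{enumerate}
\item If $m_a>0$, then $\int f_a\,dp=n_{a,\infty}+O(t^{-1+\eta})$ for a smooth function $n_{a,\infty}$ on $M$. With $\rho_\infty=\sum_{m_a>0} m_an_{a,\infty}$ and $(\Delta-3)\Phi=\frac12\rho_\infty$,
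\[
t(\mathrm R[g]+6)=2\rho_\infty+O(t^{-1+\eta}),\qquad t(N-1)=\Phi+O(t^{-1+\eta}).
\]
\item We have $(E,B)=(E_\infty-\p_T\mathcal A,\;B_\infty+\curl\mathcal A)+O(t^{-1+\eta})$. Here $E_\infty$ and $B_\infty$ are time-independent and curl-free, and $\mathcal A$ is a bounded, divergence-free solution of $\p_T^2\mathcal A+\curl^2\mathcal A=0$.
\item If $m_a>0$, there is an $f_{a,\infty}$ such that, in $L^2(TM)$,
\[
f_a\big(T,x,\,p+T(q_aE_\infty-m_aD\Phi)-q_a\mathcal A\big)=f_{a,\infty}(x,p)+O(t^{-1+\eta}).
\]
\item If $m_a=0$, then $f_a$ converges weakly in $L^2(TM)$ to a function of $|p|_{g_\infty}$ alone.
\end{enumerate}
\end{thm}

The hypotheses on $\mu$ and on the species, and the rate in \eqref{rate1}, are optimal.

\begin{thm}\label{sharp}\leavevmode
\begin{enumerate}
\item If $\mu\le5/2$, there are regular $f\ge0$ with arbitrarily small $\|f\|_{3,\mu}$ and infinite energy density.
\item If $f_a\neq0$ for some massive species, then $t\Ln{\Ric[g]+2g}{2}$ and $t\Ln{N-1}{2}$ are bounded away from zero for large $t$. If $(M,\gamma)$ is not rigid, there are arbitrarily small vacuum data for which $\Ln{\Sigma}{2}$ and $\Ln{\Ric[g]+2g}{2}$ are at least $c\,t^{-1}\log t$ for large $t$, with $c>0$.
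\item Suppose that $m_1=0$ and $q_1q_2<0$. Then there are no $\eps,C_3>0$ such that all regular data at $t_0=1$ with $\cD_3\le\eps$ have a solution on $1\le t\le2$ which satisfies \eqref{rate1} and \eqref{rate2} with $s=3$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{main} compares with \cite[Theorem~1.1]{BF}, and with its uncharged case \cite{AF}, as follows.
\begin{enumerate}
\item The theorem of \cite{BF} is stated for one massive species, and the extension to several species is noted there. It assumes compact momentum support, exact $F$, and smallness at the level $s=5$. It gives the rate $t^{-1+\epsilon}$.
\item We allow massless species, non-compact support (in particular Maxwell--J\"uttner and Planck distributions) and non-exact $F$. Only $\cD_3$ is restricted, and there is no loss in the rate. By \eqref{small}, rescaled data $f_a,E,B$ of any given size are admitted once $t_0$ is large, see Section~\ref{data}.
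\item We work with smooth data, although the estimates of order $s$ involve only $\cD_s$. The exponent $1/17$ has not been optimized.
\end{enumerate}
\end{rem}

\subsection{Aspects of the proof}
For a relativistic particle, each derivative $\A$ or $|p|\B$ of $f$ can cost a factor $t$. The Einstein equations tolerate less than one such factor in total. We therefore replace $\A$ by $\bU=\A+\Theta\B$, which for large momenta points along the weak unstable foliation of the geodesic flow. Derivatives in these directions do not grow on the background. They still control all derivatives of momentum averages, since $\Theta\B$ can be integrated by parts. The vertical derivative gets a weight $b(T,p)$ which compensates its growth, also through the transition from relativistic to slow motion.

We measure momenta on a slowly growing scale $\ell=t^\delta$. The Lorentz force and the lapse gradient are the borderline terms of \cite{AF,BF}. On this scale they become integrable in time, and the energy of $f$ stays bounded.

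Unstable vector fields were used as commutators for linear Vlasov fields on fixed asymptotically hyperbolic manifolds by A.~and R.~Velozo Ruiz \cite{VV}. Anisotropic norms were applied to nonlinear Vlasov equations on fixed Anosov manifolds by Chaubet, Han-Kwan and Rivi\`ere \cite{CHR}. From \cite{AF,BF} we take the idea of estimating the density by the continuity equation, one order below the top. For the geometry we use a variant of the Bel--Robinson energies of Andersson and Moncrief \cite{AM04}, who obtained the sharp rate in the rigid vacuum case; see also \cite{Wa}. That small momenta obstruct the local theory of massless charged particles was found by Bigorgne on Minkowski space \cite[Section~8]{Bi}. Theorem~\ref{sharp}(3) is a version of this obstruction in our norms.

\subsection{Organization of the paper}
Section~\ref{prelim} contains the equations, the local theory and the norms. The energy-momentum tensor is bounded in Section~\ref{emt}, and the basic energy estimates are proved in Section~\ref{energy}. They are combined in Section~\ref{total}. The three theorems are proved in Sections~\ref{global}, \ref{late} and~\ref{optimal}. The evolution equations for the curvature are derived in the appendix.

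\section{Preliminaries}\label{prelim}

\subsection{Notation}
From now on the connection $D$, the operators $\Delta$ and $\dv$, and all norms refer to $g=g(T)$, unless stated otherwise. We put $T_0=\log t_0$ and
\[
G:=\Ric[g]+2g,\qquad \kappa:=\tfrac12\p_Tg .
\]
The Riemann tensor of $g$ is that of constant curvature $-1$ plus a term linear in $G$. The symbol $u*u'$ denotes a linear combination of contractions of $u\otimes u'$ with $g$ and its volume form $\epsilon$. The symmetric trace-free part of a $2$-tensor $u$ is $u^\circ$. For symmetric $u$, $\curl u$ is the symmetric part of $\epsilon_i{}^{kl}D_ku_{lj}$; it is trace-free. The operator $\curl$ is symmetric in $L^2$, both on vector fields and on symmetric tensors. A trace-free symmetric tensor is Codazzi if and only if its curl and divergence vanish.

For vector fields let $D_TY=\p_TY+\kappa Y$, and extend $D_T$ to tensors as a derivation. It annihilates $g$ and $\epsilon$, and
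\begin{equation}\label{DTD}
[D_T,D_i]u=-\kappa_i^jD_ju+D\kappa*u .
\end{equation}

\subsection{Rescaled equations}
For a species of mass $m$ and charge $q$ let $p^0=\sqrt{m^2t^2+|p|^2}$ and $v=p/p^0$. We drop the label $a$ when only one species is considered. With $dp$ the Lebesgue measure of $g$ on $T_xM$, the matter quantities are
\begin{gather*}
n_a=\int f_a\,dp,\qquad I_a=\int f_av\,dp,\qquad t^2\rho=\sum_a\int f_ap^0dp+\tfrac12(|E|^2+|B|^2),\\
t^2\jmath=\sum_a\int f_ap\,dp+E\times B,\\
t^2S=\sum_a\int f_a\,p\otimes v\,dp-E\otimes E-B\otimes B+\tfrac12(|E|^2+|B|^2)g .
\end{gather*}
The ADM equations become
\begin{subequations}
\begin{gather}
\tr G=|\Sigma|^2+2\rho,\qquad \dv\Sigma=-\jmath,\label{constraints}\\
(\Delta-3)(N-1)=N\big(|\Sigma|^2+\tfrac12(\rho+\tr S)\big),\label{lapse}\\
\kappa=(N-1)g+N\Sigma,\qquad D_T\Sigma=(1-3N)\Sigma-NG^\circ+(D^2N)^\circ+NS^\circ.\label{evol}
\end{gather}
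\end{subequations}
The Maxwell equations are
\begin{equation}\label{maxwell}
\begin{aligned}
D_TE&=\curl(NB)+(\kappa-\tr\kappa)E-N\textstyle\sum_aq_aI_a,&\qquad \dv E&=\textstyle\sum_aq_an_a,\\
D_TB&=-\curl(NE)+(\kappa-\tr\kappa)B,&\dv B&=0 .
\end{aligned}
\end{equation}

On functions, $\A_i=\p_i-\Gamma^k_{il}p^l\p_{p^k}$, $\B_i=\p_{p^i}$ and $\A_T=\p_T-\kappa^k_lp^l\p_{p^k}$. On $p$-dependent tensor fields $\phi$ on $M$ we let $\A$ and $\A_T$ act covariantly, by means of $D$ and $D_T$. Then $\A p=\A_Tp=0$, and $\B$ commutes with $\A$, $\A_T$ and $\B$. The remaining commutators are
\begin{equation}\label{AA}
\begin{aligned}
{}[\A_i,\A_j]\phi&=(p_j\B_i-p_i\B_j)\phi+G*p*\B\phi+\Riem*\phi,\\
[\A_T,\A_i]\phi&=-\kappa_i^j\A_j\phi+D\kappa*p*\B\phi+D\kappa*\phi .
\end{aligned}
\end{equation}
The Vlasov equation is $\bL f=0$, where
\begin{equation}\label{vlasov}
\bL=\A_T+N\bX+\cF\cdot\B,\qquad \bX=v\cdot\A,\qquad \cF=-\kappa p-p^0DN+qN(E+v\times B).
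\end{equation}
Since $\B\cdot\cF=-\tr\kappa-v\cdot DN$, the flow of $\bL$ preserves $d\mu_g\,dp$, and
\begin{equation}\label{cont}
\p_Tn_a=-(\tr\kappa)\,n_a-\dv(NI_a).
\end{equation}

\subsection{Local existence}
\begin{prop}\label{local}
Assume \eqref{neutral} and $\mu>5/2$. Regular CMC data launch a unique regular solution of \eqref{constraints}--\eqref{vlasov} on some interval $[T_0,T_1)$. Suppose that $T_1<\infty$, that $g$ and $N$ are uniformly positive, and that each Sobolev norm of $(g,\Sigma,N,E,B)$ with respect to $\gamma$ and each $\|f_a\|_{s,\mu}$ is bounded on $[T_0,T_1)$. Then the solution extends beyond $T_1$.
\end{prop}

\begin{proof}
A local development, unique up to isometry, is given by the usual iteration in wave gauge \cite{CB,BCB}. For the spaces used here, with $m=1$ and $q=0$, it is carried out in \cite{Ri}. We check the properties of the matter on which it relies.

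Use the orthonormal frame obtained from the coordinate frame by the Gram--Schmidt process. The Maxwell equations are then symmetric hyperbolic, and each Vlasov equation has the form
\[
\p_tf+a^i\p_if+P^0c^j\p_{P^j}f=0 .
\]
The coefficients $a^i,c^j$ are finite sums of smooth functions of $(\hb,\p\hb,F)$ times functions $\chi(P)$ with $(P^0)^k|\p^k\chi|\le C_k$. For the Lorentz force this is where \eqref{neutral} is used. In particular, characteristics reach neither $P^0=0$ nor $P^0=\infty$. If $(\hb,\p\hb,F)\in H^s$ with $s\ge3$, commuting with $\p_i$ and $P^0\p_{P^j}$ gives the usual energy estimate for $\|f\|_{s,\mu}$, which for $s\ge4$ is linear in the top-order norms. Differences are estimated in $\|\cdot\|_{0,\mu}$. Conversely, since $\mu>5/2$, the Cauchy--Schwarz inequality bounds the momentum integrals in \eqref{EVM} in $H^k$ by $\|f\|_{k,\mu}$. So the iteration converges and regularity persists. The gauge conditions and the constraints propagate because both sources in \eqref{EVM} are divergence-free.

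Regularity does not depend on the frame or the foliation. Indeed, infinitesimal Lorentz transformations have the form $P^0\chi\cdot\p_P$. Moreover, by Sobolev embedding and the equation, all spacetime derivatives of $f$ are locally bounded with values in the weighted spaces on the fibre.

The linearized mean curvature operator is a multiple of $-\Delta+3+|\Sigma|^2+\frac12(\rho+\tr S)$, which is invertible because $\rho+\tr S\ge0$. The implicit function theorem gives a unique CMC foliation near the initial slice, and $N>0$ by the maximum principle.

Under the bounds in the statement, the equations bound all time derivatives as well; for $N$ one differentiates \eqref{lapse}. Hence the solution extends smoothly to $T_1$ and induces regular data there. The solution launched by these data continues it.
\end{proof}

\subsection{Initial data}\label{data}
Data are provided by the conformal method. Prescribe the $f_a$ as functions on $T^*M$, with total charge zero. With respect to $\gamma$, choose $\bar E,\bar B$ satisfying the Gauss laws and a trace-free $\bar\Sigma$ satisfying the momentum constraint. The latter is possible since $\gamma$ has no conformal Killing fields. The divergence-free parts of $\bar E,\bar B,\bar\Sigma$ are arbitrary. For every function $\Omega>0$,
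\[
g_0=\Omega^4\gamma,\qquad\Sigma_0=\Omega^{-2}\bar\Sigma,\qquad(E_0,B_0)=\Omega^{-6}(\bar E,\bar B)
\]
satisfy the same constraints with respect to $g_0$. The Hamiltonian constraint reads
\[
\Omega^{-5}(-8\Delta_\gamma\Omega-6\Omega)+6=\Omega^{-12}|\bar\Sigma|_\gamma^2+2\rho(x,\Omega).
\]
At $\Omega=1$ the left side vanishes and has the invertible linearization $-8\Delta_\gamma+24$. So there is a solution near $1$ if the free data are small. The same holds for fixed $f_a,\bar E,\bar B$ of any size if $t_0$ is large and $\bar\Sigma=O(t_0^{-1})$. In that case $\Omega-1=O(t_0^{-1})$, so $\cD_3$ stays bounded as $t_0\to\infty$.

\subsection{Smallness}
For $k\ge3$ let
\[
\cN_k:=\frac tL\big(\Hn{\Sigma}{k}+\Hn{G}{k-1}\big)+t\Hn{N-1}{k+1}+\Hn{(E,B)}{k}.
\]
Until the end of Section~\ref{total} we consider a regular solution on $[T_0,T_1)$ which satisfies the \emph{bootstrap assumptions}
\begin{equation}\label{boot}
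\tfrac12\gamma\le g\le2\gamma,\qquad \cN_3+\cD_3\le\eps_1t_0^{1/17},
\end{equation}
where $\eps_1\le1$ is fixed later. Implicit constants may depend on $(M,\gamma)$, $\mu$, the species, the order of differentiation and the parameter $\delta$ below. They do not depend on $t_0$, $T_1$ or $\eps_1$. Since $L^2\les(t/t_0)^{1/2}$,
\begin{equation}\label{gain}
t^{-1}L^2\cN_3\les\eps_1t^{-1/2}.
\end{equation}

By \eqref{boot} and Kato's inequality, the embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ hold for tensors with uniform constants. The interpolation inequalities of \cite[\S12]{Ha} have constants independent of the metric. Hence
\begin{equation}\label{moser}
\sum_{i+j\le k}\Ln{D^iu*D^ju'}{2}\les\Hn{u}{2}\Hn{u'}{k}+\Hn{u}{k}\Hn{u'}{2},
\end{equation}
and the left side is also bounded by $\Hn{u}{\max(2,k)}\Hn{u'}{k}$. We collect the small geometric quantities in
\[
z:=(N-1,\,DN,\,D^2N,\,\Sigma,\,D\Sigma,\,\kappa,\,D\kappa,\,G).
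\]
By \eqref{evol}, \eqref{gain}, \eqref{moser} and \eqref{DTD},
\begin{align}
\Hn{z}{k-1}&\les t^{-1}L\,\cN_k &&(k\ge3),\label{z}\\
\frac d{dT}\Hn{u}{k}&\les\Hn{D_Tu}{k}+\Hn{\kappa}{k}\Hn{u}{k}&&(k\ge2).\label{ddT}
\end{align}
For a vector field or a symmetric trace-free tensor $u$, or a pair of them, put
\[
\cC_k(u):=\Big(\sum_{i\le k}\Ln{\curl^iu}{2}^2\Big)^{1/2}.
\]

\begin{lem}\label{elliptic}
Let $k\ge1$, let $u$ be as above and let $\varphi$ be a function. With constants depending on an upper bound for $\Hn{G}{\max(2,k-2)}$,
\begin{align}
\Hn{u}{k}&\les\Hn{\curl u}{k-1}+\Hn{\dv u}{k-1}+\Ln{u}{2},\label{ell1}\\
\Hn{u}{k}&\les\cC_k(u)+\Hn{\dv u}{k-1},\label{ell2}\\
\Hn{\varphi}{k+1}&\les\Hn{(\Delta-3)\varphi}{k-1}.\label{ell3}
\end{align}
\end{lem}

\begin{proof}
Regard $u$ as a tensor-valued one-form. Its exterior derivative is linear in $\curl u$ and $\dv u$, so \eqref{ell1} for $k=1$ is the Bochner formula. Apply the same formula to $D^{k-1}u$. The commutators have the form $\sum_{i+j=k-2}D^i\Riem*D^ju$, and \eqref{ell1} follows by induction.

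For vector fields $\dv\curl u=0$, and for tensors $\dv\curl u=\frac12\curl\dv u+G*u$. Thus \eqref{ell2} follows by induction from \eqref{ell1}, applying the inductive hypothesis to $\curl u$ and to $u$. For \eqref{ell3}, start from $\Hn{\varphi}{1}\les\Ln{(\Delta-3)\varphi}{2}$ and apply \eqref{ell1} inductively to $D\varphi$.
\end{proof}

\subsection{Norms for the distribution function}
Let $0<\delta\le1/3$ and define
\begin{gather*}
\ell=t^\delta,\qquad\omega=\sqrt{m^2\ell^2+|p|^2},\qquad b=\frac{p^0+\omega}{t},\\
w=\langle p/\ell\rangle^\mu,\qquad\Theta=\frac{|p|^2\mathrm{Id}-p\otimes p}{\omega}.
\end{gather*}
Then $\Theta p=0$, $0\le\Theta\le\omega$, and
\begin{equation}\label{weights}
L\les\ell,\qquad\ell^3\le t,\qquad|p|\le\omega\le p^0,\qquad m\le\frac{p^0}t\le b\le\frac{2p^0}t\le\frac{2\omega}\ell .
\end{equation}
Our commutator fields and energies are
\[
\bU=\A+\Theta\B,\qquad\bV=b\B,\qquad\bZ=(\ell^{-2}\bU,\bV),\qquad
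\cE_k^2=\sum_a\sum_{i\le k}\|w\bZ^if_a\|^2_{L^2(TM)} .
\]
Note that $\bX=v\cdot\bU$, and that $\bU$ annihilates functions of $(T,|p|)$.

Let $\cS$ be the class of $SO(3)$-equivariant tensor-valued functions $\chi(T,p)$ with $\omega^k|\p_p^k\chi|\le C_k$ for all $k$, uniformly in $T$ and $p$. They define $p$-dependent tensor fields with $\A\chi=0$. The letter $\chi$ denotes varying elements of $\cS$, and we omit finite sums over them.

Each $\nu\in\{\omega,\,p^0,\,p^0+mt,\,b,\,w\}$ satisfies $\omega^k|\p_p^k\nu|\le C_k\nu$. Consequently \emph{a product of powers of these functions and of functions of $T$ belongs to $\cS$ as soon as it is bounded}. Also $p/\omega$, $v$, $\Theta/\omega$ and $\B\Theta$ belong to $\cS$. All statements about $\cS$ below follow from these facts and \eqref{weights}. For example,
\begin{equation}\label{Zchi}
\bU\cS\subset\cS,\qquad\bZ\cS\subset\ell^{-1}\cS,\qquad\bZ c=(\ell^{-2}Dc,0)\quad\text{for tensor fields $c$ on $M$}.
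\end{equation}

\begin{lem}\label{compare}
We have $\cE_k\les\sum_a\|f_a\|_{k,\mu}\les t^{k+\mu}\cE_k$.
\end{lem}

\begin{proof}
Let $\omega_0=(m^2+|p|^2)^{1/2}\le\omega$. Since $b\le2\omega_0$ and $\Theta\le|p|$, we have $|\p_p^jb|+|\p_p^j\Theta|\les\omega_0^{1-j}$ for $j\ge0$. Together with $w\le\langle p\rangle^\mu$ this gives the first inequality. For the second, both $\A$ and $\omega\B$ have the form $t\chi*\bZ$, and $\langle p\rangle^\mu\le t^\mu w$.
\end{proof}

\section{Estimating the energy-momentum tensor}\label{emt}

Integrating $\Theta\B$ by parts on the spheres $|p|=\mathrm{const}$ gives
\begin{equation}\label{avg}
D\int\phi\,dp=\int\A\phi\,dp=\int\Big(\bU\phi-\frac{2p}\omega\otimes\phi\Big)dp .
\end{equation}
So $\bU$ can replace $\A$, both in Sobolev inequalities and in momentum averages. Write $|\phi|_w(x)=\|w\phi(x,\cdot)\|_{L^2(T_xM)}$.

\begin{lem}\label{sobolev}
We have
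\[
\ell^{-2}\big\||\phi|_w\big\|_{L^6(M)}\les\sum_{i\le1}\Ln{w\bZ^i\phi}{2},\qquad
\ell^{-4}\big\||\phi|_w\big\|_{L^\infty(M)}\les\sum_{i\le2}\Ln{w\bZ^i\phi}{2}.
\]
\end{lem}

\begin{proof}
Apply \eqref{avg} to $w^2|\phi|^2$. Since $\bU w=0$, this gives $\big|D|\phi|_w\big|\le|\bU\phi|_w+|\phi|_w$. Now use $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$.
\end{proof}

We split off the rest mass and collect the remaining sources:
\[
\rho=t^{-1}\sum_am_an_a+\rho',\qquad\cT:=\big(t\rho',\,t\jmath,\,tS,\,(I_a)_{m_a>0}\big).
\]

\begin{prop}\label{sources}
For $k\ge2$,
\[
\Hn{\cT}{k}\les t^{-1}\big(\ell^{2k+5/2}\cE_k+\cN_3\Hn{(E,B)}{k}\big).
\]
\end{prop}

\begin{proof}
The functions $p^0-mt=|p|^2/(p^0+mt)$, $p$ and $p\otimes v$ lie in $\omega\cS$. So does $tv$ if $m>0$. Hence $t\cT$ consists of averages $\int\omega\chi f\,dp$ and of terms quadratic in $(E,B)$. The latter are bounded by \eqref{moser}. For the former, \eqref{avg} and \eqref{Zchi} give, for $j\le k$,
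\[
\Big|D^j\int\omega\chi f\,dp\Big|\les\sum_{i\le k}\int\omega|\bU^if|\,dp\les\ell^{2k}\,\|\omega/w\|_{L^2(dp)}\sum_{i\le k}|\bZ^if|_w .
\]
Since $\mu>5/2$, scaling shows $\|\omega/w\|_{L^2(dp)}=C\ell^{5/2}$.
\end{proof}

\section{Energy estimates}\label{energy}

\subsection{Energy estimate for the distribution function}
Define
\[
\mathfrak a=\big(tL^{-1}\kappa,\;tDN,\;NE,\;NB\big),\qquad
\mathfrak c=\big(1,\;N,\;tL^{-1}NG,\;\mathfrak a,\;D\mathfrak a\big).
\]
By \eqref{gain}--\eqref{z},
\begin{equation}\label{coeff}
\Hn{\mathfrak c}{k-1}\les1+\cN_k\qquad(k\ge3).
\end{equation}
The force is $\cF=\mathfrak a*(Lp/t,\,p^0/t,\,q,\,qv)$. By \eqref{weights}, the first entry lies in $\ell b\cS\cap\ell^{-1}\omega\cS$. The other three lie in the smaller class $b\cS$. For $q$ and $qv$ this follows from $b\ge m$ and \eqref{neutral}. Thus $\cF$ has the two representations
\begin{equation}\label{force}
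\cF=\ell b\,\mathfrak a*\chi\qquad\text{and}\qquad\cF=\ell^{-1}\omega\,\mathfrak a*\chi .
\end{equation}

The next lemma is the main step. Its principal part has a sign, and all other terms carry the integrable factor $\ell^{-1}$.

\begin{lem}\label{commutator}
For every $p$-dependent tensor field $\phi$,
\[
[\bL,\bZ]\phi=-\cM\bZ\phi+\ell^{-1}\mathfrak c*\chi*(\phi,\bZ\phi),\qquad
\cM=\begin{pmatrix}2\delta+\Theta/p^0&0\\0&(\omega-\Theta)/p^0\end{pmatrix}.
\]
The matrix $\cM$ belongs to $\cS$ and is symmetric and nonnegative.
\end{lem}

\begin{proof}
We have $[\bX,\B]=-(p^0)^{-1}(\mathrm{Id}-v\otimes v)\A$ and, by \eqref{AA},
\[
[\bX,\A]\phi=-\frac\omega{p^0}\Theta\B\phi+G*v*p*\B\phi+\Riem*v*\phi .
\]
Moreover $\Theta v=0$, $\Theta^2-\omega\Theta=-m^2\ell^2\Theta/\omega$, $\p_T\omega=\delta m^2\ell^2/\omega$, and $p^0\p_Tp^0=(p^0)^2-\omega^2+m^2\ell^2$. It follows that
\begin{align}
[\bX,\bU]\phi&=-\frac\Theta{p^0}\bU\phi-\frac{m^2\ell^2}{\omega p^0}\Theta\B\phi+G*v*p*\B\phi+\Riem*v*\phi,\label{c1}\\
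[\A_T,\bU]\phi&=-\frac{\delta m^2\ell^2}{\omega^2}\Theta\B\phi-\kappa(\bU-\Theta\B)\phi+D\kappa*p*\B\phi+D\kappa*\phi,\label{c2}\\
[\bX,\bV]\phi&=\frac\Theta{p^0}\bV\phi-\frac b{p^0}(\mathrm{Id}-v\otimes v)\bU\phi,\label{c3}\\
[\A_T,\bV]\phi&=-\frac\omega{p^0}\bV\phi+\frac{m^2\ell^2}{p^0+\omega}\Big(\frac1{p^0}+\frac\delta\omega\Big)\bV\phi.\label{c4}
\end{align}
Further, $[N\bX,\bU]=N[\bX,\bU]-DN\otimes(v\cdot\bU)$ and $[N\bX,\bV]=N[\bX,\bV]$.

The first terms of \eqref{c1}, \eqref{c3} and \eqref{c4}, together with $\p_T\ell^{-2}=-2\delta\ell^{-2}$, give $-\cM\bZ\phi$ up to $(N-1)\chi*\bZ\phi$. Now $N-1=\frac13\tr\kappa$, $\kappa$ and $DN$ have the form $\ell^{-1}\mathfrak c*\chi$, because $L/t\les\ell^{-1}$. This accounts for that error, and for the terms $\kappa\bU\phi$ and $DN\otimes(v\cdot\bU\phi)$.

Consider the rest of $[\bL,\bU]\phi$. It is multiplied by $\ell^{-2}$, so it suffices to write it as $\ell\,\mathfrak c*\chi*(\phi,\bV\phi)$. For the undifferentiated terms this is clear. In the terms with $m^2\ell^2$ we use
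\[
\frac{m^2\ell^2}{p^0b}\le\frac{m^2\ell^2}{\omega b}=\ell\cdot\frac{m\ell}\omega\cdot\frac mb\le\ell .
\]
In the terms with $G$, $\kappa$ or $D\kappa$ in front of $\B\phi$ we use $p,\Theta\in tb\cS$ and $t\les\ell\cdot tL^{-1}$. Finally, the first form of \eqref{force} gives
\[
[\cF\cdot\B,\bU]=(\cF\cdot\B\Theta)\B-(\bU\cF)\cdot\B=\ell\,(\mathfrak a,D\mathfrak a)*\chi*\bV .
\]

Consider the rest of $[\bL,\bV]\phi$. The last term of \eqref{c3} is admissible since $\ell^2b/p^0\le2\ell^2/t\le2\ell^{-1}$. The coefficient of the last term of \eqref{c4} lies in $(\ell/t)\cS\subset\ell^{-1}\cS$. The second form of \eqref{force} gives
\[
[\cF\cdot\B,\bV]=(\cF\cdot\B\log b)\bV-(\B\cF)\cdot\bV=\ell^{-1}\mathfrak a*\chi*\bV .\qedhere
\]
\end{proof}

\begin{prop}\label{fenergy}
We have
\[
\frac d{dT}\cE_3\les\ell^{-1}(1+\cN_3)\cE_3,\qquad
\frac d{dT}\cE_k\les\ell^{-1}\big((1+\cN_3)\cE_k+\cN_k\cE_{k-1}\big)\quad(k\ge4).
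\]
\end{prop}

\begin{proof}
Let $k\ge3$ and $r\le k$. Expand $\bL\bZ^rf=\sum_{h=1}^r\bZ^{h-1}[\bL,\bZ]\bZ^{r-h}f$ by Lemma~\ref{commutator} and \eqref{Zchi}:
\begin{equation}\label{expanded}
\bL\bZ^rf=-\sum_{h=1}^r\cM_{(h)}\bZ^rf+\ell^{-1}\sum_{\substack{i+j\le r\\ i\le r-1}}\ell^{-2i}D^i\mathfrak c*\chi*\bZ^jf .
\end{equation}
Here $\cM_{(h)}\ge0$ is $\cM$ acting on the $h$-th index.

We bound each term of the last sum in $L^2(w^2d\mu_gdp)$. For $i=0,1,2$ we place $D^i\mathfrak c$ in $L^\infty,L^3,L^2$ and $|\bZ^jf|_w$ in $L^2,L^6,L^\infty$, respectively. By Lemma~\ref{sobolev} and \eqref{coeff} the term is $\les\Hn{\mathfrak c}{2}\cE_{i+j}\les(1+\cN_3)\cE_k$. Terms with $i\ge3$ occur only for $k\ge4$, and then $j+2\le k-1$. They are $\les\Hn{\mathfrak c}{k-1}\cE_{j+2}\les(1+\cN_k)\cE_{k-1}$.

For the weight we have $\p_Tw\le0$, and so \eqref{force} gives $\bL w\le\cF\cdot\B w\les\ell^{-1}(1+\cN_3)w$. Since the flow preserves the measure,
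\[
\frac d{dT}\int|w\bZ^rf|^2d\mu_gdp=\int\bL\big(|w\bZ^rf|^2\big)\,d\mu_gdp .
\]
There are no boundary terms at $|p|=\infty$, nor at $p=0$ if $m=0$, because $\cF/p^0$ is bounded at each time. Inserting \eqref{expanded} and dropping the terms with $\cM_{(h)}$ proves the claim.
\end{proof}

\subsection{Energy estimate for curl systems}
The Maxwell field and the curvature are handled by the same lemma. We commute with $\curl$, because commuting with $D$ would produce non-decaying terms from the background curvature.

\begin{lem}\label{curlenergy}
Let $u,u'$ be both vector fields or both symmetric trace-free tensors, with
\[
D_Tu=N\curl u'+y,\qquad D_Tu'=-N\curl u+y'.
\]
Then for $k\ge2$
\begin{align*}
\frac d{dT}\cC_k(u,u')\les{}&\Hn{(y,y')}{k}+\Hn{(\kappa,DN)}{2}\Hn{(u,u')}{k}\\
&+\Hn{(\kappa,DN)}{k}\Hn{(u,u')}{2}.
\end{align*}
\end{lem}

\begin{proof}
Let $r\le k$. By \eqref{DTD}, the pair $(u_r,u_r')=\curl^r(u,u')$ solves the same system with source
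\[
\curl^r(y,y')+\sum_{i+j\le r}D^i(\kappa,DN)*D^j(u,u').
\]
By the symmetry of $\curl$,
\[
\int N\big(\langle\curl u_r',u_r\rangle-\langle\curl u_r,u_r'\rangle\big)d\mu_g=\int DN*u_r*u_r'\,d\mu_g .
\]
Now use $\p_Td\mu_g=(\tr\kappa)d\mu_g$ and \eqref{moser}.
\end{proof}

\section{Total energy estimate}\label{total}

Put $W=G^\circ+\Sigma$ and $W'=\curl\Sigma$. In vacuum these are, up to sign and to linear order, the electric and magnetic parts of the Weyl tensor.

\begin{prop}\label{apriori}
If $\eps_1$ is small enough, then for every $s\ge3$
\begin{equation}\label{aprioriest}
\cN_s+t\Hn{(W,W',\tr G,\jmath)}{s-1}+t_0\Hn{g-\gamma}{s}+t^{-s-\mu}\sum_a\|f_a\|_{s,\mu}\le C_s\cD_s
\end{equation}
on $[T_0,T_1)$. The constants depend on the same quantities as in Theorem~\ref{main}, and $\eps_1$ does not depend on $s$.
\end{prop}

The proof is by induction on $s$ and occupies this section. If $s\ge4$ we assume \eqref{aprioriest} at all lower orders, and we allow constants to depend on an upper bound for $\cD_s$. Choose
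\[
\delta=\frac1{4s+5},\qquad\text{so that}\qquad\ell^{2s+5/2}=t^{1/2}.
\]
Let $s'=\max(3,s-1)$ and $\cN_k^*(T)=\sup_{[T_0,T]}\cN_k$. We will bound everything by the nondecreasing function
\[
\cY(T):=\cD_s+\eps_1\cN^*_{s'}(T)+\int_{T_0}^Te^{-T'/2}\cN_s^*(T')\,dT'.
\]
We have $t^{-1}L\cN_{s'}\les t^{-1/2}$, by \eqref{gain} if $s=3$ and by induction otherwise. This has three consequences. Lemma~\ref{elliptic} holds uniformly for $k\le s$. Multiplication by $N$ is uniformly bounded on $H^k$ for $k\le s$. Finally, $\int\Hn{\kappa}{s'}dT\les1$.

\subsection{Estimate for the distribution function}
We have $\int_{T_0}^{T_1}\ell^{-1}(1+\cN_3)\,dT\les1$. For $s=3$ this follows from \eqref{boot}, since $\delta=1/17$. For $s\ge4$ it follows by induction. Lemma~\ref{compare}, Proposition~\ref{fenergy} and Gr\"onwall's lemma, applied successively for $k=3,\dots,s$, give
\begin{equation}\label{Ebound}
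\cE_{s'}\les\cD_s,\qquad\cE_s\les\cD_s+\cN_s^* .
\end{equation}
By Proposition~\ref{sources} and \eqref{gain}, $\Hn{\cT}{k}\les t^{-1/2}(\cE_k+\eps_1\Hn{(E,B)}{k})$ for $2\le k\le s$. Therefore
\begin{equation}\label{Tbound}
\Hn{\cT}{s-1}+\int_{T_0}^T\Hn{\cT}{s}\,dT'\les\cY .
\end{equation}

\subsection{Estimate for the energy density and the lapse}
Let $m_a>0$. By \eqref{cont} and \eqref{ddT},
\[
\frac d{dT}\Hn{n_a}{s-1}\les\Hn{\kappa}{s-1}\Hn{n_a}{s-1}+\Hn{\cT}{s}.
\]
At $T_0$ the Cauchy--Schwarz inequality gives $\Hn{n_a}{s-1}\les\cD_s$. Hence $\Hn{n_a}{s-1}\les\cY$, and so $t\Hn{\rho}{s-1}\les\cY$. Also $t\Hn{\,|\Sigma|^2}{s-1}\les t^{-1}L^2\cN_3\cN_{s'}\les\eps_1\cN_{s'}$. Now \eqref{constraints}, \eqref{lapse} and \eqref{ell3} yield
\begin{equation}\label{Nbound}
\sum_{m_a>0}\Hn{n_a}{s-1}+t\Hn{\tr G}{s-1}+t\Hn{N-1}{s+1}\les\cY .
\end{equation}

\subsection{Estimate for the Maxwell field}
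By \eqref{neutral}, only massive species appear in \eqref{maxwell}. Lemma~\ref{curlenergy}, \eqref{moser} and \eqref{z} give
\[
\frac d{dT}\cC_s(E,B)\les t^{-1}L\cN_3\cN_s+\Hn{\cT}{s}\les t^{-1/2}\cN_s+\Hn{\cT}{s}.
\]
So $\cC_s(E,B)\les\cY$. By \eqref{ell2}, the Gauss laws and \eqref{Nbound},
\begin{equation}\label{EBbound}
\Hn{(E,B)}{s}\les\cY .
\end{equation}

\subsection{Estimate for the geometry}
In Appendix~\ref{app} we derive
\begin{subequations}
\begin{align}
D_T(t\Sigma)&=-N\,tW+t\big((D^2N)^\circ+NS^\circ-2(N-1)\Sigma\big),\label{eqS}\\
D_T(tW)&=N\curl(tW')+t\big(NS^\circ-\tfrac12N(D\jmath)^\circ+z*z\big),\label{eqW}\\
D_T(tW')&=-N\curl(tW)+t\big(\curl(NS)+z*z\big).\label{eqH}
\end{align}
\end{subequations}
The slowly decaying quantities $\rho$ and $N-1$ do not enter the last two equations linearly. Lemma~\ref{curlenergy} with $k=s-1$ gives
\[
\frac d{dT}\cC_{s-1}(tW,tW')\les t^{-1}L^2\cN_3\cN_s+\Hn{\cT}{s},
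\]
so $\cC_{s-1}(tW,tW')\les\cY$. By the contracted Bianchi identity and \eqref{constraints},
\[
\dv W=\tfrac16D\tr G-\jmath,\qquad\dv W'=-\tfrac12\curl\jmath+G*\Sigma .
\]
Here $t\Hn{G*\Sigma}{s-2}\les\eps_1\cN_{s'}$. With \eqref{ell2}, \eqref{Tbound} and \eqref{Nbound} we obtain
\begin{equation}\label{Wbound}
t\Hn{(W,W',\tr G,\jmath)}{s-1}\les\cY .
\end{equation}
The right side of \eqref{eqS} is therefore $\les\cY$ in $L^2$. Integrating in $T$ gives $t\Ln{\Sigma}{2}\les L\cY$. By \eqref{ell1} and $G=W-\Sigma+\frac13(\tr G)g$,
\begin{equation}\label{Sbound}
t\big(\Hn{\Sigma}{s}+\Hn{G}{s-1}\big)\les\cY+t\Ln{\Sigma}{2}\les L\cY .
\end{equation}

\subsection{Proof of Proposition~\ref{apriori}}
Estimates \eqref{Nbound}, \eqref{EBbound} and \eqref{Sbound} show $\cN_s^*\les\cY$. If $s=3$, we fix $\eps_1$ so small that the term $\eps_1\cN_3^*$ can be absorbed. If $s\ge4$, then $\cN^*_{s'}\les\cD_s$ by induction. In both cases Gr\"onwall's lemma gives $\cN_s^*\les\cD_s$, and hence $\cY\les\cD_s$. The second and fourth terms of \eqref{aprioriest} are then bounded by \eqref{Wbound}, \eqref{Ebound} and Lemma~\ref{compare}.

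For the third, $u=g-\gamma$ satisfies $D_Tu=\kappa*(g-u)$. By \eqref{ddT},
\[
\frac d{dT}\Hn{u}{s}\les\Hn{\kappa}{s}(1+\Hn{u}{s}),\qquad\int_{T_0}^{T_1}\Hn{\kappa}{s}\,dT\les\frac{\cD_s}{t_0}\les1 .
\]
Thus $\Hn{u}{s}\les\cD_s/t_0$.\qed

\section{Global existence}\label{global}

We now prove Theorem~\ref{main}. Fix $\eps_1$ as above and assume \eqref{small} with $\eps\ll\eps_1$.

\subsection{Launching a solution}
At $T_0$, the bracket on the right of \eqref{lapse} has $H^2$-norm $\les\cD_3/t_0\le\eps$, by the Cauchy--Schwarz inequality in $p$. Write the factor $N$ in front of it as $1+(N-1)$ and use \eqref{ell3}. After absorption, $t_0\Hn{N-1}{4}\les\cD_3$. Hence $\cN_3(T_0)\les\cD_3$, and \eqref{boot} holds strictly at $T_0$.

\subsection{Improving the bootstrap assumptions}
Let $[T_0,T_1)$ be the maximal interval on which the solution of Proposition~\ref{local} exists and satisfies \eqref{boot}. By Proposition~\ref{apriori},
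\[
\cN_3+\cD_3\les\eps t_0^{1/17},\qquad\Hn{g-\gamma}{3}+\Hn{N-1}{4}\les\eps .
\]
For small $\eps$ this improves \eqref{boot}. The difference of the connections of $g$ and $\gamma$ is $\gamma^{-1}*D\gamma$, which is bounded in $H^{s-1}$. So the Sobolev norms of $g$ and $\gamma$ are uniformly equivalent up to order $s$, and up to order $s+1$ for functions. If $T_1$ were finite, Proposition~\ref{local} would extend the solution, and \eqref{boot} would persist. Thus $T_1=\infty$.

\subsection{Decay rates}
Since $\Hn{\p_Tg}{s}\les\cD_sL/t$, the metric converges to a smooth metric $g_\infty$, and $\Hn{g-g_\infty}{s}\les\cD_sL/t$. As $G\to0$, the limit is hyperbolic. By Mostow's rigidity theorem it is isometric to $\gamma$. The rest of \eqref{rate1} and \eqref{rate2} is contained in \eqref{aprioriest}.

Let $(M,\gamma)$ be rigid. By \eqref{ell1} and compactness, $\Hn{u}{1}\les\Ln{\curl u}{2}+\Ln{\dv u}{2}$ for symmetric trace-free $u$ on $(M,\gamma)$. This inequality persists for metrics $C^1$-close to $\gamma$. So $t\Ln{\Sigma}{2}\les t\Ln{(W',\jmath)}{2}\les\cD_3$. The first inequality in \eqref{Sbound} now bounds $\Sigma$ and $G$ without the factor $L$. The same follows for $\kappa$ and for $g-g_\infty$.

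\subsection{Completeness}
Future-directed causal geodesics are characteristics of \eqref{vlasov} with $q=0$ and $m\in\{0,1\}$. Along them
\[
\frac d{dT}|p|\le|\kappa||p|+(t+|p|)|DN|\le C\big(1+t^{-1}L|p|\big).
\]
Hence $|p|\le CL$, with $C$ depending on the solution and the geodesic, and the geodesic exists for all $t$. Its affine parameter $\sigma$ satisfies $dt/d\sigma=p^0/(tN)\le C$, so it is future complete. Every point to the future of the initial slice in the maximal development lies on a timelike geodesic from that slice. It therefore belongs to $[t_0,\infty)\times M$. This proves Theorem~\ref{main}.\qed

\section{Asymptotics}\label{late}

We prove Theorem~\ref{asymp}. Constants may now depend on the solution. All $\cN_k$ are bounded. By Proposition~\ref{fenergy}, so is every $\cE_k$, for every choice of $\delta\in(0,1/3]$. Proposition~\ref{sources} then gives $\cT=O(t^{-1+\eta})$ for every $\eta>0$.

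\subsection{Densities and Maxwell field}
By \eqref{cont}, $\p_Tn_a=O(t^{-1+\eta})$ if $m_a>0$. So $n_a$ converges at this rate, and $t\rho=\rho_\infty+O(t^{-1+\eta})$. Part (1) follows from \eqref{constraints} and \eqref{lapse}.

In terms of $g_\infty$, \eqref{maxwell} reads $\p_T(E,B)=(\curl B,-\curl E)+O(t^{-1+\eta})$. The free evolution is unitary on the Sobolev spaces defined by the Hodge Laplacian. By Duhamel's formula, $(E,B)$ differs from a free solution by $O(t^{-1+\eta})$. The curl-free part $(E_\infty,B_\infty)$ of this solution is constant in time. On the orthogonal complement $\curl$ is invertible, and we let $\mathcal A$ be $\curl^{-1}$ of the remaining magnetic field. This proves (2).

\subsection{Massive particles}
Let $\alpha=T(qE_\infty-mD\Phi)-q\mathcal A$ and $\tilde f(T,x,p)=f(T,x,p+\alpha)$. Then $\p_T\tilde f$ is the translate by $\alpha$ of
\[
-Nv\cdot\bU f+(\kappa p+\p_T\alpha-\cF)\cdot\B f .
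\]
We have $|v|\le|p|/(mt)$ and $0\le p^0-mt\le|p|$. So (1) and (2) give $|\kappa p+\p_T\alpha-\cF|\les t^{-1+\eta}\langle p\rangle$. Since $\langle p\rangle\le\ell w$ and $b\ge m$, we get $\Ln{\p_T\tilde f}{2}\les\ell^3t^{-1+\eta}\cE_1$. As $\delta$ and $\eta$ are arbitrary, (3) follows.

\subsection{Massless particles}
Let $m=0$. In this subsection $\bX$ and $\bU^\perp=(\mathrm{Id}-v\otimes v)\bU$ are formed with $g_\infty$. By \eqref{c1}, $[\bX,\bU^\perp]=-\bU^\perp$ on functions. The fields $\bU$ of $g$ and of $g_\infty$ differ by $O(L/t)|p|\B=O(L)\bV$. Hence $\Ln{\bU^\perp f}{2}\les t^\eta$ for every $\eta>0$. The Vlasov equation reads $(\p_T+\bX)f=Yf$, where the vector field $Y$ is $O(L/t)$ in every $C^k$ on compact subsets of $\{p\ne0\}$.

Let $\psi$ be a smooth $p$-dependent one-form with compact support in $\{p\neq0\}$. Its transport $e^{\tau\bX}\psi$ has constant $L^2$-norm, is supported in a fixed compact set, and has $C^2$-norm $\les e^{C\tau}$ for $\tau\ge0$. For $T'\le T$ let $y(T')=\langle\bU^\perp f(T'),e^{(T-T')\bX}\psi\rangle_{L^2}$. Then
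\[
\frac{dy}{dT'}+y=\big\langle f,\,Y^*(\bU^\perp)^*e^{(T-T')\bX}\psi\big\rangle_{L^2}=O\big(e^{-T'/2+C(T-T')}\big).
\]
Integrating over $[(1-c)T,T]$ gives
\[
|y(T)|\les e^{(\eta-c)T}+e^{-(1-c)T/2+CcT}.
\]
This tends to zero if $c$ is small and $\eta<c$. So every weak limit point $f_*$ of the bounded family $f(T)\in L^2$ satisfies $\bU^\perp f_*=0$.

On each sphere bundle, $\bU^\perp$ spans the tangent spaces of the unstable horospheres. The lift of $f_*$ to the frame bundle $\Gamma\backslash PSL_2(\mathbb C)$ is thus invariant under the horospherical subgroup, for almost every $|p|$. By Moore's theorem \cite{Mo}, every closed non-compact subgroup acts ergodically. Hence $f_*$ depends only on $|p|$. Finally, for $\beta\in C_c^\infty(0,\infty)$,
\[
\frac d{dT}\int f\beta(|p|_g)\,d\mu_gdp=\int f\,\cF\cdot\B\beta(|p|_g)\,d\mu_gdp=O(L/t).
\]
So these integrals converge, and $f_*$ is unique. This proves (4).\qed

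\section{Optimality}\label{optimal}

We prove Theorem~\ref{sharp}.

\subsection{The weight}
Part (1) is shown by small multiples of $f=\langle p\rangle^{-4}/\log(2+|p|^2)$.

\subsection{The rate}
By \eqref{cont}, $\int n_a\,d\mu_g$ is conserved. So $\rho_\infty\ne0$ if a massive species is present, and the first claim of (2) follows from Theorem~\ref{asymp}(1).

Now let $\xi\ne0$ be a trace-free Codazzi tensor of $\gamma$. Take the vacuum data of Section~\ref{data} with $t_0=1$ and $\bar\Sigma=\lambda\xi$, where $\lambda>0$ is small. Then $\Omega=1+O(\lambda^2)$, $\cD_3=O(\lambda)$, and $W=\lambda\xi+O(\lambda^2)$ at $T=0$. Also $g_\infty=\gamma+O(\lambda)$ in $C^1$.

The $L^2$-distance of a symmetric trace-free tensor from the trace-free Codazzi tensors is bounded by the $L^2$-norms of its curl and divergence. The constant is the same for the isometric metrics $\gamma$ and $g_\infty$. Hence $g_\infty$ has a trace-free Codazzi tensor $\xi'$ with $\xi'=\xi+O(\lambda)$ in $L^2$.

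Pair \eqref{eqW} and \eqref{eqS} with $\xi'$ in $L^2(g_\infty)$. The curl of $g_\infty$ drops out by symmetry. We have $g-g_\infty=O(\lambda L/t)$ in $C^1$, and \eqref{lapse} gives $N-1=O(\lambda^2L^2/t^2)$ in $H^4$. Therefore
\[
\frac d{dT}\langle tW,\xi'\rangle=O(\lambda^2L^2/t),\qquad
\frac d{dT}\langle t\Sigma,\xi'\rangle=-\langle tW,\xi'\rangle+O(\lambda^2L^2/t).
\]
Thus $\frac d{dT}\langle t\Sigma,\xi'\rangle=-\lambda\Ln{\xi}{2}^2+O(\lambda^2)$ for all $T$. For small $\lambda$ this gives $t\Ln{\Sigma}{2}\ge cT$ for large $T$. The same holds for $G^\circ=W-\Sigma$, since $tW$ is bounded.

\subsection{Massless charged particles}
Suppose that $\eps$ and $C_3$ as in (3) exist. Let $\bar E=\bar B\neq0$ be a $\gamma$-divergence-free vector field. Let $\varphi\ge0$ be smooth on $T^*M$, even in $p$, and compactly supported in $\{p\ne0\}$. For $0<\lambda\le1$ put
\[
f_{1,0}=\lambda^{-3/2}\varphi(x,p/\lambda),\qquad f_{2,0}=|q_1/q_2|\lambda^{3/2}\varphi(x,p),
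\]
and let the other species vanish. The charge density and $\jmath$ are zero, so Section~\ref{data} applies with $\bar\Sigma=0$. The resulting $(g_0,E_0)$ converge smoothly as $\lambda\to0$, to limits which do not depend on $\varphi$. Below, $(g_0,E_0)$ denotes these limits. The operators $\A$ and $|p|\B$ commute with dilations of $p$. Hence $\cD_3$ is as small as we wish, uniformly in $\lambda$, if $\bar E$ and $\varphi$ are small.

By assumption, $N,\kappa,E,B$ are then bounded in $C^1(M)$ and $N\ge\frac12$, uniformly in $\lambda$ and for small $T$. By \eqref{maxwell}, $\p_TE$ and $\p_TB$ are bounded too. Fix $\sigma>0$ and define
\[
\varphi_\lambda(x,p)=\lambda^{3/2}f_1(T=\lambda\sigma,\,x,\,\lambda p).
\]
These functions are uniformly bounded, and by \eqref{rate2}
\begin{equation}\label{contra}
\sup_\lambda\big\||p|^2\B^2\varphi_\lambda\big\|_{L^2}<\infty .
\end{equation}

Along a sequence $\lambda\to0$, the functions $\lambda^{-1}\int_0^{\lambda\sigma}N\,dT$ converge uniformly to some $\theta(x)\ge\sigma/2$. During the time $\lambda\sigma$ a characteristic moves a distance $O(\lambda)$ in $M$. In terms of the parameter $\lambda^{-1}\int N\,dT$, its momentum divided by $\lambda$ solves
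\[
\dot p=q_1\Big(E_0(x)+\frac p{|p|}\times E_0(x)\Big)+o(1).
\]
Near a point $x_0$ with $E_0(x_0)\ne0$, choose an oriented orthonormal frame in which $q_1E_0=(0,0,e)$ with $e>0$. Put $\zeta=p_1+ip_2$. The limiting equation is $\dot p_3=e$, $\dot\zeta=-ie\zeta/|p|$. Its orbits with $\zeta\neq0$ avoid $p=0$. So for $\zeta\ne0$ we have $\varphi_\lambda\to\varphi_*$ pointwise, where
\[
\varphi_*=\varphi\big(x,\,\zeta\exp(i\vartheta),\,p_3-e\theta\big),\qquad
\vartheta=\arsinh\frac{p_3}{|\zeta|}-\arsinh\frac{p_3-e\theta}{|\zeta|}.
\]

Choose $\varphi$ with $\p_{p_1}\varphi\ne0$ at $(x_0,(0,0,-1))$, and choose $\sigma$ with $e\sigma>4$ near $x_0$. Consider the open set of $(x,p_3)$ with $x$ close to $x_0$ and $p_3-e\theta$ close to $-1$. There $p_3>0$, and $\vartheta+2\log|\zeta|$ is smooth in $\zeta$. Consequently
\[
\varphi_*=c_0+\operatorname{Re}\big(c_1\zeta|\zeta|^{-2i}\big)+r,
\]
where $c_0$ and $c_1\ne0$ are independent of $\zeta$, and $r$ has bounded second derivatives in $\zeta$ near $0$. On small circles, the mean square of the second derivatives of the middle term is comparable to $|\zeta|^{-2}$. This is not integrable near $\zeta=0$, so $|p|^2\B^2\varphi_*\notin L^2$. This contradicts \eqref{contra} and proves (3).\qed

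\appendix
\section{Evolution equations for the curvature}\label{app}

Substituting $G^\circ=W-\Sigma$ in \eqref{evol} gives
\begin{equation}\label{A1}
D_T\Sigma=-\Sigma-NW+(D^2N)^\circ+NS^\circ-2(N-1)\Sigma,
\end{equation}
which is \eqref{eqS}. For a symmetric trace-free tensor $u$ and a function $\varphi$, the Ricci identities give
\begin{gather*}
D^kD_iu_{kj}=D_i(\dv u)_j-3u_{ij}+G*u,\\
\curl^2u=-\Delta u-3u+\tfrac32(D\dv u)^\circ+G*u,\\
\curl(\varphi g)=0,\qquad\curl D^2\varphi=G*D\varphi .
\end{gather*}
Apply $\curl$ to \eqref{A1}. By \eqref{DTD} and the last line,
\[
D_TW'=-W'-N\curl W+\curl(NS)+z*z,
\]
which is \eqref{eqH}.

The variation formula for the Ricci tensor gives
\[
\p_TG_{ij}=D^kD_i\kappa_{kj}+D^kD_j\kappa_{ki}-\Delta\kappa_{ij}-D_iD_j\tr\kappa+4\kappa_{ij}.
\]
Insert $\kappa=(N-1)g+u$ with $u=N\Sigma$, and take the trace-free part:
\begin{align*}
D_TG^\circ&=-\Delta u-2u+2(D\dv u)^\circ-(D^2N)^\circ+G*\kappa\\
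&=\curl^2u+u+\tfrac12(D\dv u)^\circ-(D^2N)^\circ+G*\kappa\\
&=N\curl W'+\Sigma-\tfrac12N(D\jmath)^\circ-(D^2N)^\circ+z*z .
\end{align*}
On adding \eqref{A1}, the terms $\Sigma$ and $(D^2N)^\circ$ cancel, and we obtain \eqref{eqW}.

\end{document}
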